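\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}[section]
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cross}{Cross}
\DeclareMathOperator{\Cov}{Cov}

\title{The sharp mixing condition for random pseudometrics\\ and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a random ergodic length pseudometric over $\RR^d$, $d\geq2$, and let $\alpha(R)$ be the largest covariance between two decreasing events carried by well separated balls of diameter $R$. We prove that the time constant of $T$ is a norm as soon as
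$$\sum_k\alpha(2^k)^{\frac{2}{d+1}}<\infty$$
and the probability of crossing the annulus of radii $R$ and $2R$ in zero time tends to zero along some sequence (Theorem~\ref{main}). This replaces the stretched exponential mixing required by Dewan and Gayet with a logarithmic one, and both hypotheses are optimal. The second is necessary under mild local bounds (Theorem~\ref{iff}). For every non-increasing rate at which the series diverges, some smooth Riemannian metric mixes at that rate and has a vanishing time constant (Theorem~\ref{sharp}). We also allow sprinkling, and deduce
\begin{itemize}
\item the phase transition of first passage percolation for Gaussian fields with logarithmically decaying correlations of arbitrary sign, including the random plane wave (Theorem~\ref{gauss});
\item the exact condition on the radii under which the Boolean model has a positive time constant at some intensity (Theorem~\ref{boole}).
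\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Classical FPP.} In first passage percolation (FPP), which goes back to Hammersley and Welsh~\cite{HW}, the edges of $\ZZ^d$ carry i.i.d.\ non-negative times and $T(x,y)$ is the least time of a path from $x$ to $y$. Under a moment assumption, $\frac1nT(0,nv)$ converges to the \emph{time constant} $\mu(v)$. Kesten~\cite{Ke} proved that $\mu$ is a norm exactly when the edges of zero time are subcritical. This paper finds how much independence such a criterion needs.

\paragraph{Random pseudometrics.} Dewan and Gayet~\cite{DG} proved that $\mu$ is a norm for a general ergodic pseudometric over $\RR^d$ under two conditions: zero-time one-arm probabilities decay faster than $R^{-(d-1+\eta)}$, and distant monotone events decorrelate at a stretched exponential rate, see Theorem~\ref{DGthm}. They observed that they knew of no deep reason for this rate. A revised version of their work, \emph{First passage percolation for weakly correlated fields}, which we quote from memory, allows a polynomial rate of large enough degree. On the lattice, Andres and Pr\'evost~\cite{AP} started from annulus crossings instead of one-arms and allowed \emph{sprinkling}, that is, a small change of a parameter when two events are decoupled. This let them treat the Gaussian free field and random interlacements. Their decoupling condition P3 asks for polynomially small sprinkling and superpolynomially small errors.

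We show that the true threshold is logarithmic. A mixing rate $(\log R)^{-b}$ suffices if $b>\frac{d+1}2$ and does not suffice if $b\leq\frac{d+1}2$, see Theorems~\ref{main} and~\ref{sharp}. We only compare two balls at a time, and their distance may be any fixed multiple of their diameter. Under this mixing condition and mild local bounds, $\mu$ is a norm \emph{if and only if} zero-time crossings of large annuli are unlikely, see Theorem~\ref{iff}. Any summable amount of sprinkling is allowed, see Theorem~\ref{sprinkle}.

\paragraph{The exponent.} A shortcut that saves a time $t$ is useful on a journey of length $r$ if it lies within distance about $\sqrt{rt}$ of the straight line. This region contains about $(r/t)^{(d+1)/2}$ boxes of side $t$. If each box contains a shortcut with probability $\alpha$, the traveller therefore saves a fraction $\alpha^{2/(d+1)}$ of the time, and these fractions add up over the scales.

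The same exponent governs last passage percolation and greedy lattice animals with independent heavy-tailed weights. Ganguly, Ginsburg and Nam~\cite{GGN} found it in a multiscale lower bound, and Baslingker, Spivak and Vir\'ag~\cite{BSV1,BSV2} recently proved the exact criterion for linear growth in these models. Our counterexample uses a path construction of the same kind as theirs. Their upper bounds expose a Poisson process one weight scale at a time, which has no analogue for a general mixing pseudometric. Instead, we measure what a path saves against a slightly concave function of the distance between its ends. We show that a path which saves $t$ contains two well separated subpaths, lying in a common thin tube, which both save a definite fraction of $t$. We then argue by induction on $t$.

\paragraph{Gaussian FPP.} In~\cite{DG} the phase transition is proved for planar fields with non-negative, rapidly decaying covariance. We only need $|\kappa(x)|\leq C(\log|x|)^{-2-\eta}$ for the covariance $\kappa$, in any dimension. In the plane, a theorem of Muirhead, Rivera and Vanneuville~\cite{MRV} then locates the transition at the zero level, see Theorem~\ref{gauss}.

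\paragraph{Boolean FPP.} Gou\'er\'e and Th\'eret~\cite{GT} proved the analogue of Kesten's criterion for the Boolean model, under a tail condition on the radii. Theorem~\ref{boole} gives the exact condition. It is strictly stronger than the condition for the existence of a subcritical phase.

\paragraph{Riemannian FPP.} A continuous Riemannian metric has no zero-time crossings, so only the mixing rate matters. Corollary~\ref{riem} gives the optimal rate.

\paragraph{Open questions.}
\begin{itemize}
\item Gaussian fields are handled through sprinkling, and our counterexample is not Gaussian. We do not know the best exponent that can replace $2+\eta$ in Theorem~\ref{gauss}.
\item For $d\geq3$, Theorem~\ref{gauss} says nothing at the critical level itself.
\end{itemize}

\paragraph{Structure of the paper.} Section~\ref{statement} contains the general results and the list of assumptions, and Section~\ref{applications} the applications. They are proved in Sections~\ref{proofs} and~\ref{proofapp} respectively.

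\section{Statement of the general results}\label{statement}

Throughout, $d\geq2$ and
$$q:=\frac{d+1}2.$$
The numbered conditions are collected in \S\ref{assumptions}.

\subsection{Random pseudometrics}

Fix a class of continuous paths in $\RR^d$, defined on compact intervals, which is stable under translation, restriction, reversal and concatenation. A \emph{length} gives each path $\gamma$ a time $L(\gamma)\in[0,\infty]$, which is additive under concatenation and unchanged by reversal. It defines the pseudometric
$$T(x,y):=\inf_{\gamma:\,x\to y}L(\gamma).$$
This covers densities, Riemannian metrics, lattice FPP and abstract length pseudometrics. We write $A_{r,R}$ for the closed shell between the spheres $S(0,r)$ and $S(0,R)$, and $T(A_{r,R})$ for the infimum of the times of the paths joining these spheres.

Let $L$ be random. Under condition~(\ref{erg}) (ergodicity and finite moment), Kingman's theorem gives a deterministic limit $\mu(v)=\lim_n\frac1nT(0,nv)$, almost surely and in $L^1$, see~\cite[Theorem 2.4]{DG}. By ``$\mu$ is a norm'' we mean that $\mu\geq c|\cdot|$ for some $c>0$. The result that we improve is the following, where $\Ind^-$ is the mixing coefficient~(\ref{ind}).

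\begin{thm}\cite[Theorem 2.5]{DG}\label{DGthm}
Assume condition~(\ref{erg}) (ergodicity and finite moment). Assume that there exist $\eta,\beta>0$ such that for every $a>0$ and all large $R$,
$$\PP[T(A_{1,R})=0]\leq R^{-(d-1+\eta)}\quad\text{and}\quad\Ind^-(R,R^{1+a})\leq e^{-R^\beta}.$$
Then $\mu$ is a norm.
\end{thm}

We say that $T$ \emph{grows linearly} if there is a deterministic $c>0$ such that almost surely $T(A_{R,2R})\geq cR$ for all large $R$. In that case $T(0,x)\geq c|x|/2$ for all large $x$, so that $\mu$ is a norm whenever it exists. Our main result is the following.

\begin{thm}\label{main}
Assume conditions~(\ref{stat}) (stationarity), (\ref{dini}) (Dini quasi-independence) and~(\ref{rare}) (rare instant crossings). That is, the law of $L$ is $\ZZ^d$-invariant and, for some $\Lambda\geq1$,
$$\sum_{k\geq0}\Ind^-(\Lambda2^k,2^k)^{\frac2{d+1}}<\infty\quad\text{and}\quad\liminf_{R\to\infty}\PP[T(A_{R,2R})=0]=0.$$
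Then $T$ grows linearly. In particular, under condition~(\ref{erg}), $\mu$ is a norm.
\end{thm}

\begin{rem}
\begin{itemize}
\item Theorem~\ref{main} contains Theorem~\ref{DGthm}. The comparison of the mixing conditions is immediate. Moreover, covering $S(0,3R/2)$ by unit balls shows that, for a translation invariant law and large $R$,
\begin{equation}\label{arm}
\PP[T(A_{R,2R})=0]\leq CR^{d-1}\,\PP[T(A_{1,R/4})=0].
\end{equation}
\item The statement in~\cite{DG} does not mention that $T$ comes from a length, but its proof cuts paths into pieces. The example $T(x,y)=\min(|x-y|,1)$ shows that some such assumption is needed.
\end{itemize}
\end{rem}

The percolation hypothesis is also necessary.

\begin{thm}\label{iff}
Assume conditions~(\ref{erg}) (ergodicity and finite moment), (\ref{loc}) (local bounds) and~(\ref{dini}) (Dini quasi-independence). Then
$$\mu\text{ is a norm}\iff\liminf_{R\to\infty}\PP[T(A_{R,2R})=0]=0\iff\lim_{R\to\infty}\PP[T(A_{R,2R})=0]=0.$$
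\end{thm}

The necessity was known for isotropic Lipschitz pseudometrics, see~\cite[\S2]{GT} and~\cite[Theorem 2.6]{DG}.

\paragraph{Sprinkling.} We obtain Theorem~\ref{main} as a special case of a finite-size criterion for monotone families.

\begin{thm}\label{sprinkle}
For every $\Lambda\geq1$ there is $\eps=\eps(d,\Lambda)>0$ with the following property. Let $(\PP_p)_{p\in I}$ be laws satisfying conditions~(\ref{stat}) (stationarity) and~(\ref{spr}) (sprinkled quasi-independence) with data $\Lambda$, $(\delta_k)$, $(\alpha_k)$. Let $p<p'$ in $I$. There is $R_1$, depending only on $d$, these data and $p'-p$, such that if
$$\PP_p[T(A_{R,2R})=0]<\eps\quad\text{for one }R\geq R_1,$$
then $T$ grows linearly under $\PP_{p'}$.
\end{thm}

Theorem~\ref{main} is the case where $\PP_p$ does not depend on $p$ and $\delta_k=0$. Condition P3 of~\cite{AP} gives the inequality of condition~(\ref{spr}) with geometrically decreasing $\delta_k$ and $\alpha_k$. Under that stronger hypothesis, \cite{AP} also proves strong tail bounds, which we do not recover.

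\paragraph{Critical exponents.} Theorem~\ref{sprinkle} and~(\ref{arm}) immediately give the following strengthening of~\cite[Corollary 2.8]{DG}.

\begin{cor}
Assume conditions~(\ref{erg}) and~(\ref{dini}). If $\mu$ is not a norm, then
$$\liminf_{R\to\infty}R^{d-1}\,\PP[T(A_{1,R})=0]>0.$$
\end{cor}

\subsection{Random densities}

A \emph{random density} is a jointly measurable random function $\sigma:\RR^d\to\RR_+$. It gives a piecewise $C^1$ path the time $L(\gamma)=\int_\gamma\sigma$. Densities already show that condition~(\ref{dini}) cannot be weakened.

\begin{thm}\label{sharp}
Let $a:[1,\infty)\to(0,1]$ be non-increasing, with $\sum_ka(2^k)^{2/(d+1)}=\infty$. There is an ergodic, isotropic, almost surely smooth random density $\sigma:\RR^d\to(0,1]$ such that:
\begin{enumerate}
\item for all $R\geq4$, any two balls of diameter at most $R$ at distance at least $R$, and any events $E$, $F$ determined by the restrictions of $\sigma$ to the first and to the second ball,
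$$\big|\PP[E\cap F]-\PP[E]\PP[F]\big|\leq a(R);$$
\item $\mu=0$.
\end{enumerate}
\end{thm}

Since $\sigma$ is continuous and positive, this model has no zero-time crossings at all.

\subsection{Assumptions}\label{assumptions}

\paragraph{Notations.} For an open set $U$, let $T_U$ be defined like $T$ using only paths contained in $U$, and let $T_U(V,W):=\inf_{V\times W}T_U$. As in~\cite{DG}, measurability is a standing assumption. The passage times between points, between spheres and between open sets (inside $U$ or not), and the supremum in condition~(\ref{loc}), are random variables. For locally bounded densities on a complete probability space this follows from the measurable projection theorem.

Events are regarded as sets of lengths. An event is \emph{decreasing} if it is preserved when $L$ decreases. It is \emph{local to} an open ball if it only depends on the times of the paths contained in that ball. Let
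\begin{equation}\label{ind}
\Ind^-(Q,S):=\sup\big(\PP[E\cap F]-\PP[E]\PP[F]\big),
\end{equation}
where $E$ and $F$ are decreasing and local to two balls of diameter at most $S$, at distance greater than $Q$. For densities and for length pseudometrics, this is at most the coefficient with the same name in~\cite{DG}.

\paragraph{Conditions.}
\begin{enumerate}
\item\label{stat} (Stationarity) The law of $L$ is invariant under the translations of $\ZZ^d$.
\item\label{erg} (Ergodicity and finite moment) Every non-zero translation of $\RR^d$ preserves the law of $L$ and is ergodic, and $\EE\,T(0,x)<\infty$ for all $x$.
\item\label{loc} (Local bounds) There is $r_0$ such that $\EE\,T_{B(0,r_0)}(0,e_i)<\infty$ for the basis vectors $e_1,\dots,e_d$, and $\sup_{x\in[0,1]^d}T_{B(0,r_0)}(0,x)<\infty$ almost surely.
\item\label{dini} (Dini quasi-independence) For some $\Lambda\geq1$, $\sum_{k\geq0}\Ind^-(\Lambda2^k,2^k)^{1/q}<\infty$.
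\item\label{rare} (Rare instant crossings) $\liminf_{R\to\infty}\PP[T(A_{R,2R})=0]=0$.
\item\label{spr} (Sprinkled quasi-independence) The laws $\PP_p$ are indexed by an interval $I$, and $\PP_p[E]$ is non-increasing in $p$ for every decreasing event $E$. There are $\Lambda\geq1$ and non-negative sequences $(\delta_k)_{k\geq1}$, $(\alpha_k)_{k\geq1}$, with $(\delta_k)$ non-increasing, $\sum\delta_k<\infty$ and $\sum\alpha_k^{1/q}<\infty$, such that
$$\PP_{p+\delta_k}[E\cap F]\leq\PP_p[E]\,\PP_p[F]+\alpha_k$$
whenever $p,p+\delta_k\in I$ and $E$, $F$ are as in the definition of $\Ind^-(\Lambda2^k,2^k)$.
\end{enumerate}

\paragraph{Comments.} Condition~(\ref{loc}) is only used for the necessity in Theorem~\ref{iff}. It holds for every stationary, locally bounded density with $\EE\,\sigma(0)<\infty$. Condition~(\ref{dini}) becomes weaker as $\Lambda$ grows.

\section{Applications}\label{applications}

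\subsection{Gaussian FPP}

\paragraph{Setting and former results.} Let $f$ be a continuous, centered, stationary Gaussian field over $\RR^d$, with covariance $\kappa(x)=\EE[f(0)f(x)]$. Let $\psi:\RR\to\RR_+$ be bounded and non-decreasing, with $\psi(u)>0$ if and only if $u>0$, for instance $\psi=\mathbf 1_{(0,\infty)}$. Let $T_p$ and $\mu_p$ be the pseudometric and the time constant of the density $\psi(f+p)$. Let $\Cross_p(A)$ be the event that a continuous curve in $\{f+p\leq0\}$ crosses the shell $A$, and let
$$p_*:=\inf\Big\{p:\ \liminf_{R\to\infty}\PP[\Cross_p(A_{R,2R})]=0\Big\}.$$
In the plane we will use the following result.

\begin{thm}\cite[Theorem 1.7]{MRV}\label{MRVthm}
Let $d=2$. Assume that $f$ is almost surely $C^3$, that $(f(0),f(x),\nabla f(0),\nabla f(x))$ is non-degenerate for $x\neq0$, that $\kappa\to0$ at infinity, and that the law of $f$ is invariant under the reflections in the axes and the rotation by $\pi/2$. Then there is a sequence $R_n\to\infty$ such that, for all $p,a>0$, the probability that $\{f\geq p\}$ joins the two vertical sides of $[0,R_n]\times[0,aR_n]$ inside this rectangle tends to $0$.
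\end{thm}

\paragraph{New results.}

\begin{thm}\label{gauss}
Assume that $|\kappa(x)|\leq C(\log|x|)^{-2-\eta}$ for some $C,\eta>0$ and all $|x|\geq2$.
\begin{enumerate}
\item We have $p_*<\infty$. The time constant $\mu_p$ is a norm for $p>p_*$, and is not a norm for $p<p_*$.
\item If $d=2$ and $f$ satisfies the hypotheses of Theorem~\ref{MRVthm}, then $\mu_p$ is a norm for $p>0$, and $\mu_p=0$ for $p\leq0$.
\end{enumerate}
\end{thm}

The second assertion applies to the random plane wave, for which $\kappa(x)=J_0(|x|)$ is neither positive nor integrable, see~\cite[Example 1.4]{MRV}.

\subsection{Boolean FPP}

\paragraph{Setting and former results.} Let $\nu$ be a probability law on $(0,\infty)$ and let $\lambda>0$. Take a Poisson process of points $(z,r)$ with intensity $\lambda\,dz\,\nu(dr)$. Let $\sigma$ be $0$ on the union of the closed balls $\bar B(z,r)$ and $1$ elsewhere, and let $\mu_\lambda$ be its time constant. Let $\hat\lambda_c$ be the supremum of the intensities for which the probability that the balls cross $A_{R,2R}$ tends to $0$. Gou\'er\'e~\cite{Go} proved that a subcritical phase exists if and only if $\int r^d\nu(dr)<\infty$. Gou\'er\'e and Th\'eret~\cite{GT} proved that if $\int_0^\infty\nu([r,\infty))^{1/d}dr<\infty$, then $\mu_\lambda$ is a norm exactly for $\lambda<\hat\lambda_c$.

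\paragraph{New results.} Let
$$J(\nu):=\int_1^\infty\big(r^d\,\nu([r,\infty))\big)^{\frac2{d+1}}\,\frac{dr}r.$$

\begin{thm}\label{boole}
If $J(\nu)<\infty$, then $\mu_\lambda$ is a norm if and only if $\lambda<\hat\lambda_c$. If $J(\nu)=\infty$, then $\mu_\lambda=0$ for every $\lambda>0$.
\end{thm}

For $\nu([r,\infty))\asymp r^{-d}(\log r)^{-b}$, the condition of~\cite{GT} reads $b>d$ and ours reads $b>\frac{d+1}2$. For $1<b\leq\frac{d+1}2$ there is a subcritical phase in which the time constant vanishes. The integral $J$ is that of~\cite{BSV1,BSV2}, and the first assertion could presumably also be obtained by combining~\cite{BSV2} with the method of~\cite{GT}.

\subsection{Riemannian FPP}

Positivity of the time constant of a continuous random Riemannian metric was proved under finite range dependence in~\cite{LW}, and under stretched exponential mixing in~\cite{DG}. By compactness, such a metric satisfies $T(A_{R,2R})>0$. Theorems~\ref{main} and~\ref{sharp}, the latter applied to the metric $\sigma^2|dx|^2$, therefore give the following.

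\begin{cor}\label{riem}
A stationary continuous random Riemannian metric satisfying condition~(\ref{dini}) grows linearly. No non-increasing mixing rate violating this condition guarantees the same conclusion.
\end{cor}

\section{Proof of the general theorems}\label{proofs}

\subsection{Positivity of the time constant}

Theorem~\ref{sprinkle} is a rescaled form of the next proposition, which needs no invariance. On a first reading, all the laws $\PP_n$ may be taken equal.

\begin{prop}\label{key}
For every $\Lambda\geq1$ there is $\eps=\eps(d,\Lambda)>0$ with the following property. Let $\PP_0,\PP_1,\dots,\PP_\infty$ be laws of random lengths such that $\PP_n[E]$ is non-increasing in $n$ for every decreasing event $E$. Assume that:
\begin{enumerate}[label=(\alph*)]
\item there are $\alpha_i\geq0$ with $\sum_{i\geq0}\alpha_i^{1/q}\leq\eps$ such that, for all $i\geq n\geq0$ and all $E$, $F$ as in the definition of $\Ind^-(\Lambda2^i,2^i)$,
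$$\PP_{n+1}[E\cap F]\leq\PP_n[E]\,\PP_n[F]+\alpha_i;$$
\item $\PP_0[T(z+A_{1,10})<11]\leq\eps$ for all $z\in\RR^d$.
\end{enumerate}
Then $\PP_\infty$-almost surely, $T(A_{R,2R})\geq R/4$ for all large $R$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{sprinkle}]
Let $N$ satisfy $2^{N+1}\leq R<2^{N+2}$. If $R_1$ is large enough, then
$$2^N\geq\sqrt d,\qquad\sum_{k\geq N}\alpha_k^{1/q}\leq\eps,\qquad\sum_{k\geq N}\delta_k\leq p'-p.$$
Choose $\tau>0$ with $\PP_p[T(A_{R,2R})<\tau]\leq\eps$. For $z\in\RR^d$, a path crossing $z+A_{2^N,10\cdot2^N}$ also crosses $z'+A_{R,2R}$, where $z'$ is a point of $\ZZ^d$ closest to $z$.

Divide distances by $2^N$ and multiply times by $11/\tau$. Consider the laws with parameters $p_0=p$, $p_{n+1}=p_n+\delta_{N+n}$ and $p_\infty=p'$. They satisfy~(b) by stationarity. They satisfy~(a) with the sequence $(\alpha_{N+i})_i$, because $\delta_{N+i}\leq\delta_{N+n}$ for $i\geq n$. Proposition~\ref{key} concludes.
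\end{proof}

We now prove Proposition~\ref{key}. In this subsection, $C$ denotes constants that depend only on $d$ and $\Lambda$.

\paragraph{The gain of a path.} Let $m$ be the least power of $2$ exceeding $4\Lambda+5$. We will choose $M\geq1$, then an integer $k_0\geq\max(6,\log_2m)$, then $\eps$, each depending only on $d$ and $\Lambda$. For $k\in\ZZ$ put
$$b_k:=2^{5-k}+M\sum_{i\geq0}2^{-|i-k|/q}\,\alpha_i^{1/q}.$$
Since $q\geq1$,
\begin{equation}\label{bk}
b_{k-1}\leq2b_k\qquad\text{and}\qquad\sum_{i\geq0}2^{-|i-k|}\alpha_i\leq(b_k/M)^q.
\end{equation}
Moreover $\sum_{k>k_0}b_k\leq2^{5-k_0}+CM\eps$. Whatever the value of $M$, we can thus take $k_0$ large and $\eps$ small so that
\begin{equation}\label{small}
32M\sum_{k>k_0}b_k\leq1.
\end{equation}
For $k>k_0$, let $\ell_k$ be the power of $2$ such that
\begin{equation}\label{lk}
\frac{2^{k-1}}{Mb_k}<\ell_k\leq\frac{2^k}{Mb_k},
\end{equation}
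and define, for $u\geq0$,
$$\Phi(u):=\frac u2+\sum_{k>k_0}\frac{2^{k+3}}{\ell_k}\min\Big(u,\frac{\ell_k}2\Big).$$
The $k$-th coefficient is at most $16Mb_k$, so~(\ref{small}) gives $u/2\leq\Phi(u)\leq u$. The function $\Phi(u)-u/2$ is non-decreasing and subadditive, and hence so is $\Phi$. Every term of the sum contributes non-negatively to $2\Phi(u/2)-\Phi(u)$. Keeping only the $k$-th term,
\begin{equation}\label{concave}
2\Phi(u/2)-\Phi(u)\geq2^{k+2}\qquad\text{for }u\geq\ell_k.
\end{equation}

For a path $\gamma$ from $x$ to $y$, call $|x-y|$ its \emph{span} and
$$G(\gamma):=\Phi(|x-y|)-L(\gamma)$$
its \emph{gain}. The gain is at most the span, and it is subadditive under concatenation. For an open set $U$, let
$$E_k(U):=\{\text{some path contained in $U$ has gain greater than }2^k\}.$$
This event is decreasing, and local to any ball containing $U$. It is measurable, being the union of the events $\{T_U(V,W)<\Phi(\dist(V,W))-2^k\}$ over rational balls $V$, $W$.

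\paragraph{Two geometric lemmas.} Both are deterministic.

\begin{lem}\label{split}
Let $k>k_0$ and $t=2^k$, and let $\gamma$ be a path with $G(\gamma)>t$. There are an integer $j\geq0$ with $s:=2^{-j}\ell_k\geq t$, and a subpath $\zeta$ of $\gamma$, from $x$ to $y$, such that, with $\rho:=s/(4m)$:
\begin{enumerate}[label=(\roman*)]
\item $s/2<|x-y|\leq s$, and $\zeta$ stays within distance $8\sqrt{st}$ of the segment $[x,y]$;
\item $\zeta$ has two subpaths with gain greater than $\frac{t}{8m(j+1)(j+2)}$, each staying within distance $\rho$ of its starting point, whose starting points are at least $m\rho$ apart.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: we may assume that all subpaths of $\gamma$ have gain at most $2t$.}
Parametrize $\gamma$ by $[0,1]$, and let $h(u)$ be the supremum of the gains of the subpaths of $\gamma|_{[0,u]}$. Then $h$ is non-decreasing and $h(0)=0$. By subadditivity of the gain, $h(u')-h(u)$ is at most the diameter of $\gamma([u,u'])$ for $u<u'$, so $h$ is continuous. If $h(1)>2t$, choose $u$ with $h(u)=2t$ and replace $\gamma$ by a subpath of $\gamma|_{[0,u]}$ with gain greater than $t$.

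Now let $\zeta$ be any subpath with positive gain, from $x$ to $y$. Cutting it at a point $z$ into $\zeta_1$ and $\zeta_2$, we get
\begin{equation}\label{tight}
\Phi(|x-z|)+\Phi(|z-y|)-\Phi(|x-y|)=G(\zeta_1)+G(\zeta_2)-G(\zeta)<4t.
\end{equation}
Taking $z$ equidistant from $x$ and $y$ gives $2\Phi(|x-y|/2)-\Phi(|x-y|)<4t$. By~(\ref{concave}), $|x-y|<\ell_k$. Since $\Phi(u)-u/2$ is non-decreasing and subadditive, (\ref{tight}) also gives, for every $z$ on $\zeta$,
\begin{equation}\label{ellipse}
|x-z|+|z-y|-|x-y|<8t.
\end{equation}

\emph{Step 2: choice of the scale.}
Put $s_j=2^{-j}\ell_k$ and $t_j=\frac t2\big(1+\frac1{j+1}\big)$. Let $j$ be the largest integer such that some subpath $\zeta$ has span at most $s_j$ and gain greater than $t_j$. By Step~1, $j=0$ has this property. The property forces $s_j>t/2$, so the largest $j$ exists. As $s=s_j$ and $t$ are powers of $2$, we have $s\geq t$. By maximality,
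\begin{equation}\label{max}
\text{every subpath of span at most $s/2$ has gain at most $t_{j+1}$.}
\end{equation}
In particular the endpoints $x$, $y$ of $\zeta$ satisfy $|x-y|>s/2$.

Let $z$ be a point of $\zeta$. If $z$ projects orthogonally into $[x,y]$, its distance to this segment is at most the minor semi-axis of the ellipsoid~(\ref{ellipse}), namely $(4t|x-y|+16t^2)^{1/2}\leq\sqrt{20st}$. Otherwise, (\ref{ellipse}) shows that $z$ is within distance $8t$ of $x$ or of $y$. This proves~(i).

\emph{Step 3: the two subpaths.}
Let $n=\lceil|x-y|/\rho\rceil\leq4m$, and let $r_a=\min(a\rho,|x-y|)$ for $0\leq a\leq n$. Let $u_a$ be the first time at which $\zeta$ is at distance $r_a$ from $x$. For $a<a'$, let $\zeta_{a,a'}$ be the subpath which starts at time $u_a$ and stops when it first reaches distance $r_{a'}-r_a$ from its starting point. By the triangle inequality it stops no later than $u_{a'}$. Since $\Phi$ is subadditive and $L$ is additive and non-negative, every chain $0=a_0<\dots<a_l=n$ satisfies
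\begin{equation}\label{chain}
t_j<G(\zeta)\leq\sum_{i<l}G(\zeta_{a_i,a_{i+1}}).
\end{equation}
Let $a^*$ maximize $G(\zeta_{a,a+1})$, and put $a_-=\max(0,a^*-m+1)$ and $a_+=\min(n,a^*+m)$. The span of $\zeta_{a_-,a_+}$ is at most $(2m-1)\rho<s/2$, so its gain is at most $t_{j+1}$ by~(\ref{max}). Apply~(\ref{chain}) to the chain which jumps from $a_-$ to $a_+$ and otherwise makes unit steps. We find $a$ with $|a-a^*|\geq m$ and
$$G(\zeta_{a^*,a^*+1})\geq G(\zeta_{a,a+1})>\frac{t_j-t_{j+1}}{4m}=\frac t{8m(j+1)(j+2)}.$$
The starting points of these two subpaths lie on the spheres $S(x,a^*\rho)$ and $S(x,a\rho)$. This proves~(ii).
\end{proof}

For $r\geq t>0$, an \emph{$(r,t)$-tube} is the open $\sqrt{rt}$-neighbourhood of a segment of length $r$. Its diameter is at most $3r$. Put $C_0=(10+\sqrt d)^2$.

\begin{lem}\label{cover}
Let $U$ be an $(r,t)$-tube and let $t\leq s\leq6r$. There is a family of at most
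\begin{equation}\label{count}
N(s):=C\min\Big\{\Big(\frac rs\Big)^{2q-1},\ \Big(\frac rt\Big)^q\,\frac ts\Big\}
\end{equation}
$(C_0s,t)$-tubes with the following property. For all $x,y\in U$ with $s/2<|x-y|\leq s$, the closed $8\sqrt{st}$-neighbourhood of $[x,y]$ is contained in one of them.
\end{lem}

\begin{proof}
Put $w=\sqrt{rt}$ and $\theta=\sqrt{t/s}$, and note that $\theta\leq\min(1,\sqrt6\,w/s)$. Write $v^\perp$ for the component of a vector $v$ orthogonal to the axis of $U$. The direction $e$ of $y-x$ satisfies $|e^\perp|\leq4w/s$. The set of unit vectors satisfying this inequality contains a $\theta$-net of cardinality at most
$$C\Big(\frac{\min(1,w/s)}\theta\Big)^{d-1}=C\min\Big\{\frac st,\frac rs\Big\}^{q-1}.$$
For each $e'$ in the net, tile $\RR^d$ by boxes having one side of length $s$ parallel to $e'$, and all other sides of length $\sqrt{st}$. Such a box has diameter at most $Cr$, and its image under $v\mapsto v^\perp$ has diameter at most $4w+\sqrt{dst}\leq Cw$. The boxes meeting $U$ therefore lie in a cylinder of volume $Crw^{d-1}$, and their number is at most
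$$C\,\frac{r(rt)^{q-1}}{s(st)^{q-1}}=C\Big(\frac rs\Big)^q.$$
For each of them, take the $(C_0s,t)$-tube with the same center and with axis parallel to $e'$. The product of the two counts is~(\ref{count}). If $|e-e'|\leq\theta$ and $x$ lies in a box associated with $e'$, then $[x,y]$ stays within distance $(1+\sqrt d)\sqrt{st}$ of the central segment of the corresponding tube. This gives the required inclusion.
\end{proof}

\paragraph{The induction.}

\begin{lem}\label{induction}
The constants $M$, $k_0$, $\eps$ can be chosen so that for all $k\in\ZZ$, $t=2^k$, $r\geq t$, and every $(r,t)$-tube $U$,
\begin{equation}\label{Hk}
\PP_n[E_k(U)]\leq\Big(\frac{b_kr}t\Big)^q\qquad\text{for all }n\geq\max(0,k-k_0).
\end{equation}
\end{lem}

\begin{proof}
By monotonicity it suffices to treat $n=\max(0,k-k_0)$. For $k\leq5$ we have $b_k\geq1$, and there is nothing to prove.

\emph{The case $6\leq k\leq k_0$.}
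Suppose that a path in $U$ from $x$ to $y$ has gain greater than $t\geq64$. Its time is then less than $|x-y|-64\leq11l$, where $l=\lfloor|x-y|/11\rfloor\geq1$. Cut it at its first visits to the spheres $S(x,11a)$, $0\leq a\leq l$. One of the $l$ resulting pieces has time less than $11$, and its span is at least $11$. Hence $T(z+A_{1,10})<11$ for some $z\in d^{-1/2}\ZZ^d$ within distance $1/2$ of $U$. There are at most $Cr(rt)^{q-1}=Ct^d(r/t)^q$ such points, so by~(b),
$$\PP_0[E_k(U)]\leq C\eps\,2^{k_0d}\,(r/t)^q.$$
As $b_k\geq2^{-k_0}$, this gives~(\ref{Hk}) if $\eps$ is small enough in terms of $k_0$.

\emph{The case $k>k_0$.}
Assume~(\ref{Hk}) for all smaller values of $k$, and put $n=k-k_0$. We may suppose that
\begin{equation}\label{wlog}
b_kr/t\leq1.
\end{equation}
On $E_k(U)$, apply Lemma~\ref{split}. Since $x,y\in U$, the scale $s=2^{-j}\ell_k$ satisfies $t\leq s\leq6r$, and $\zeta$ lies in one of the $N(s)$ tubes $V$ of Lemma~\ref{cover}. Let $k'<k$ be the largest integer with $2^{k'}\leq t/(8m(j+1)(j+2))$, so that
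$$\omega:=2^{k-k'}\leq C(j+1)^2.$$
Choose points $z$, $z'$ of the lattice $\rho d^{-1/2}\ZZ^d$ within distance $\rho/2$ of the two starting points in Lemma~\ref{split}(ii). Then the event
\begin{equation}\label{pair}
E_{k'}\big(V\cap B(z,2\rho)\big)\cap E_{k'}\big(V\cap B(z',2\rho)\big)
\end{equation}
occurs. Given $j$ and $V$, there are at most $C$ possible pairs $(z,z')$, because $V$ has diameter at most $C\rho$.

The two balls in~(\ref{pair}) have diameter $4\rho=s/m=:2^i$, and their distance is at least $(m-5)\rho>\Lambda2^i$. Moreover $i\geq k-\log_2m\geq n$. By~(a), the $\PP_n$-probability of~(\ref{pair}) is at most $\PP_{n-1}[E_{k'}(V)]^2+\alpha_i$. Now $V$ is contained in a $(C_0s\omega,t/\omega)$-tube, since the two widths are equal. By the induction hypothesis and~(\ref{bk}),
$$\PP_{n-1}[E_{k'}(V)]\leq\Big(\frac{b_{k'}C_0s\,\omega^2}t\Big)^q\leq C(j+1)^{6q}\Big(\frac{b_ks}t\Big)^q.$$
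Summing over the admissible $j$, with $s$ and $i$ depending on $j$ as above,
\begin{equation}\label{rec}
\PP_n[E_k(U)]\leq C\sum_j(j+1)^{12q}N(s)\Big(\frac{b_ks}t\Big)^{2q}+C\sum_jN(s)\,\alpha_i.
\end{equation}
In the first sum we use the first bound in~(\ref{count}), then~(\ref{wlog}) and~(\ref{lk}):
$$N(s)\Big(\frac{b_ks}t\Big)^{2q}\leq C\Big(\frac{b_kr}t\Big)^{2q-1}\frac{b_ks}t\leq C\Big(\frac{b_kr}t\Big)^q\,\frac{2^{-j}}M.$$
In the second sum we use the second bound in~(\ref{count}). Distinct values of $j$ give distinct values of $i$, and $t/s\leq C2^{-|i-k|}$ because $i\geq k-\log_2m$. By~(\ref{bk}),
$$\sum_jN(s)\,\alpha_i\leq C\Big(\frac rt\Big)^q\sum_{i\geq0}2^{-|i-k|}\alpha_i\leq\frac C{M^q}\Big(\frac{b_kr}t\Big)^q.$$
Thus~(\ref{rec}) is at most $(C_1/M)(b_kr/t)^q$, where $C_1$ depends only on $d$ and $\Lambda$, and not on $M$, $k_0$ or $\eps$. We take $M=\max(1,C_1)$, and then choose $k_0$ and $\eps$ as required by~(\ref{small}) and by the previous case.
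\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
The ball $B(0,2^{k+4})$ lies in a $(2^{k+8},2^k)$-tube, so that
$$\PP_\infty\big[E_k(B(0,2^{k+4}))\big]\leq(2^8b_k)^q.$$
This is summable over $k\geq0$, so almost surely these events fail for all large $k$. Let $2^{k+2}\leq R<2^{k+3}$. If $T(A_{R,2R})<R/4$, then some path in $\bar B(0,2R)$ has span at least $R$ and time less than $R/4$. Its gain exceeds $R/2-R/4\geq2^k$, so $E_k(B(0,2^{k+4}))$ occurs.
\end{proof}

\subsection{Necessity of rare instant crossings}

Theorem~\ref{iff} follows from Theorem~\ref{main} and the next proposition. The recursion in its proof is the usual two-box renormalization, as in~\cite{Go}.

\begin{prop}\label{converse}
Assume condition~(\ref{erg}) and that $\mu$ is a norm. Assume also one of the following:
\begin{itemize}
\item $T$ is Lipschitz, that is, $T(x,y)\leq C|x-y|$ for a deterministic $C$;
\item condition~(\ref{loc}) holds, and $\Ind^-(\Lambda2^k,2^k)\to0$ for some $\Lambda$.
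\end{itemize}
Then $\PP[T(A_{R,2R})=0]\to0$ as $R\to\infty$.
\end{prop}

\begin{proof}
We treat the second case first. Here constants may depend on the law of $L$, but not on the parameter $H$ below.

\emph{Step 1: slow cubes.}
A cube of level $k\geq0$ is a set $Q=z+[0,2^k)^d$ with $z\in2^k\ZZ^d$, and $z$ is its corner. Let $[x]_k$ be the corner of the cube of level $k$ containing $x$. For $k=0$, put $X(Q)=\sup_{x\in Q}T_{B(z,r_0)}(z,x)$. For $k\geq1$, join $z$ to the corner of each of the $2^d$ subcubes of level $k-1$ by a fixed monotone lattice path. Let $X(Q)$ be the sum of $T_{B(y,r_0)}(y,y+e_i)$ over the edges $(y,y+e_i)$ of these paths, so that $\EE X(Q)\leq C2^k$.

Call $Q$ \emph{slow} if $X(Q)>H2^k$. By condition~(\ref{loc}) and Markov's inequality, every cube is slow with probability at most $\eta(H)$, where $\eta(H)\to0$ as $H\to\infty$. If $x$ lies in no slow cube of level at most $k$, then the triangle inequality gives
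\begin{equation}\label{access}
T(x,[x]_k)\leq2H2^k.
\end{equation}

\emph{Step 2: slow cubes do not cover long curves.}
Let $F_k(z)$ be the event that the slow cubes of level at most $k$ cover a continuous curve crossing $z+A_{2^k,2^{k+1}}$ inside this shell. Put $p_k=\sup_z\PP[F_k(z)]$. The event $F_k(z)$ is increasing, and local to the ball of center $z$ and diameter $2^{k+v}$, for a constant integer $v$.

Let $u$ be a large constant integer. On $F_{k+u}(z)$, either a slow cube of level in $(k,k+u]$ meets the shell, or $F_k(z')\cap F_k(z'')$ occurs for two points of $2^kd^{-1/2}\ZZ^d$ close to the inner and the outer sphere. There are boundedly many such pairs, and $|z'-z''|>(\Lambda+1)2^{k+v}$ if $u$ is large enough. Two events have the same covariance as their complements, so
$$p_{k+u}\leq C_2\big(p_k^2+\Ind^-(\Lambda2^{k+v},2^{k+v})+\eta(H)\big).$$
Choose $k_1$ such that the mixing term is at most $1/(16C_2^2)$ for all $k\geq k_1$. For $H$ large we have $\eta(H)\leq1/(16C_2^2)$ and, by a union bound over cubes, $p_k\leq1/(2C_2)$ for $k_1\leq k<k_1+u$. By induction, $p_k\leq1/(2C_2)$ for all $k\geq k_1$. Then $C_2p_k^2\leq p_k/2$, and hence $\limsup_kp_k\leq2C_2\eta(H)$.

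\emph{Step 3: conclusion.}
Let $2^{k+4}\leq R<2^{k+5}$. Outside an event of probability at most $Cp_k$, no event $F_k(z)$ with $z\in2^kd^{-1/2}\ZZ^d\cap B(0,3R)$ occurs. Every path crossing $A_{R,2R}$ then contains points $x\in A_{R,4R/3}$ and $y\in A_{5R/3,2R}$ which lie in no slow cube of level at most $k$.

Let $\mu\geq c|\cdot|$, and put $k'=k-w$ for a fixed integer $w\geq0$. The set $2^{k'}\ZZ^d\cap B(0,3R)$ is contained in $2^{k'}S$, for a finite set $S\subset\ZZ^d$ independent of $R$. By stationarity and the definition of $\mu$, with probability tending to one all its pairs of points satisfy $T(z,z')\geq\frac c2|z-z'|$. By~(\ref{access}), the time of the path is then at least
$$T([x]_{k'},[y]_{k'})-4H2^{k'}\geq\frac c2\Big(\frac R3-2\sqrt d\,2^{k'}\Big)-4H2^{k'}\geq\frac{cR}{12},$$
provided $w$ is large in terms of $H$ and $c$. Therefore $\limsup_R\PP[T(A_{R,2R})=0]\leq C\eta(H)$, and we let $H\to\infty$.

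If $T$ is Lipschitz, then~(\ref{access}) holds at every point for a suitable $H$, and Step~3 alone gives the result.
\end{proof}

\subsection{Vanishing of the time constant}\label{vanish}

Let $\nu$ be a measure on $(0,\infty)$ such that the numbers
$$\beta_j:=2^{jd}\,\nu\big([2^j,2^{j+1})\big),\qquad j\geq0,$$
are finite. Let $\Pi$ be a Poisson process with intensity $dz\,\nu(dr)$. Given a measurable function $\varphi$ with values in $[0,1]$, consider the density
\begin{equation}\label{bubble}
\sigma(x):=\prod_{(z,r)\in\Pi}\varphi(x-z,r).
\end{equation}
It is bounded and is a factor of a Poisson process, so it satisfies condition~(\ref{erg}).

\begin{prop}\label{zero}
Assume that $\varphi(x,r)\leq1/r$ whenever $|x|=r\geq1$. If $\sum_j\beta_j^{1/q}=\infty$, then $\mu=0$.
\end{prop}

\begin{proof}
Put $g_j=\min(\beta_j^{1/q},1/100)$, so that $\sum g_j=\infty$. For $n\geq1$ let
$$J_n=\{j\geq0:\ 2^j4^{-n-1}<g_j\leq2^j4^{-n}\}.$$
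These finite sets partition $\{j:g_j>0\}$. Put $r_n=2^{\max J_n}$, with $r_n=0$ if $J_n$ is empty. Then $r_n\leq4^n/25$, and the non-zero $r_n$ are distinct, so they tend to infinity. Since $\sum_{j\in J_n}g_j\leq2r_n4^{-n}$,
\begin{equation}\label{div}
\sum_nr_n4^{-n}=\infty.
\end{equation}
Let $\Pi_n$ consist of the points of $\Pi$ with radius in $[r_n,2r_n)$. These processes are independent. Let $T_n\geq T$ be the pseudometric built from $\Pi_1\cup\dots\cup\Pi_n$ alone, and let
$$\mu_n:=\sup_{|x|\geq4^n}\frac{\EE\,T_n(0,x)}{|x|}\leq1.$$
This sequence is non-increasing, and $\mu(v)\leq\mu_n|v|$. By subdividing segments, the supremum may be restricted to $4^n\leq|x|\leq2\cdot4^n$. Suppose for a contradiction that $\mu_n\geq\mu_\infty>0$ for all $n$.

Fix $n$ with $r:=r_n>0$, and fix $x$ with $4^n\leq|x|\leq2\cdot4^n$. Let $D$ be the cylinder of radius $\frac12\sqrt{r4^n}$ whose axis is the middle third of $[0,x]$. For $z\in D$, Pythagoras' theorem gives $|z|+|x-z|\leq|x|+r$. With $j=\max J_n$, the mean number of points of $\Pi_n$ with center in $D$ is at least
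$$c\,4^{nq}r^{q-1}\beta_jr^{-d}\geq c\,(g_j4^n/r)^q\geq c\,4^{-q},$$
where $c=c(d)>0$. So with probability at least $c_0=c_0(d)>0$ there is such a point $(z,r')$. We select one as a measurable function of $\Pi_n$.

Let $y$ and $y'$ be the points where $[0,z]$ and $[z,x]$ meet the sphere $S(z,r')$. Then
$$|y|+|x-y'|\leq|x|-r,\qquad\min(|y|,|x-y'|)\geq\frac{4^n}3-2r\geq4^{n-1}.$$
Going from $y$ to $y'$ along the sphere takes time at most $\pi$. As $T_{n-1}$ is independent of $\Pi_n$, on this event we obtain
$$\EE[T_n(0,x)\mid\Pi_n]\leq\mu_{n-1}(|x|-r)+\pi.$$
On the complementary event the conditional expectation is at most $\mu_{n-1}|x|$. For large $n$ we have $\mu_{n-1}r-\pi\geq\mu_\infty r/2$, and therefore
$$\mu_n\leq\mu_{n-1}-c_0\,\mu_\infty\,r_n4^{-n-1}.$$
This also holds when $r_n=0$, and it contradicts~(\ref{div}).
\end{proof}

\begin{lem}\label{cov}
Assume that $\varphi(x,r)=1$ whenever $\big||x|-r\big|>1$. For $R\geq4$ and $E$, $F$ as in Theorem~\ref{sharp}, the density~(\ref{bubble}) satisfies
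$$\big|\PP[E\cap F]-\PP[E]\PP[F]\big|\leq C(d)\sum_{j:\,2^{j+3}>R}R\,2^{-j}\beta_j.$$
\end{lem}

\begin{proof}
Let $\Pi'$ be the set of points $(z,r)\in\Pi$ for which the closed $1$-neighbourhood of $S(z,r)$ meets both balls. Given $\Pi'$, the events $E$ and $F$ are independent. Their covariance is thus that of $\PP[E\mid\Pi']$ and $\PP[F\mid\Pi']$. These variables take values in $[0,1]$ and are constant on $\{\Pi'=\emptyset\}$, so each has variance at most $\PP[\Pi'\neq\emptyset]\leq\EE\,\#\Pi'$. A point of $\Pi'$ has $2r+2\geq R$, hence $r\geq R/4$, and its center lies in a set of volume at most $CRr^{d-1}$. So $\EE\,\#\Pi'\leq CR\int_{[R/4,\infty)}r^{d-1}\nu(dr)$, and the Cauchy--Schwarz inequality concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\chi:\RR\to[0,1]$ be smooth and supported in $(-1,1)$, with $\chi(0)=1$. For $r\geq2$ put
$$\varphi(x,r)=1-\Big(1-\frac1r\Big)\chi(|x|-r).$$
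Take $\nu=\sum_{j\geq1}\beta_j2^{-jd}\delta_{2^j}$ with $\beta_j=c\,a(2^{j+3})$. Since $\int r^{d-1}\nu(dr)<\infty$, almost surely only finitely many factors of~(\ref{bubble}) differ from $1$ on any compact set. So $\sigma$ is smooth and takes values in $(0,1]$, and its law is isotropic. As $a$ is non-increasing, the bound of Lemma~\ref{cov} is at most $16\,C(d)\,c\,a(R)$, which is at most $a(R)$ for $c$ small. Finally $\sum\beta_j^{1/q}=\infty$, so $\mu=0$ by Proposition~\ref{zero}.
\end{proof}

\section{Proof of the applications}\label{proofapp}

\subsection{Gaussian FPP}

\paragraph{Sprinkled quasi-independence.} Muirhead~\cite{Mu} proved a decoupling inequality whose error, of order $\varsigma^2/\delta^2$ in the notation below, depends only on the largest correlation between the two sets. He suggested that a Gaussian error might hold. We need such an error, and derive it from the classical comparison behind Slepian's inequality~\cite{JPP}. Threshold functionals like $\tau_E$ below are used in~\cite{MRV,Mu}.

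\begin{lem}\label{decouple}
Let $K$, $K'$ be compact, and let $\varsigma>0$ satisfy $\kappa(x-y)\leq\varsigma^2$ on $K\times K'$. Let $E\subset C(K)$ and $F\subset C(K')$ be decreasing events. Then for every $\delta>0$,
$$\PP[f+\delta\in E\cap F]\leq\PP[f\in E]\,\PP[f\in F]+6\,e^{-\delta^2/(18\varsigma^2)}.$$
\end{lem}

\begin{proof}
We may assume that neither event is empty or full. Then $\tau_E(h):=\sup\{u\in\RR:h+u\in E\}$ is finite, non-increasing in $h$, and satisfies $\tau_E(h+u)=\tau_E(h)-u$. In particular it is $1$-Lipschitz for the uniform norm. Let $\theta$ be a non-decreasing Lipschitz function, equal to $0$ on $(-\infty,\delta/3]$ and to $1$ on $[2\delta/3,\infty)$. Put $\phi_E=\theta\circ\tau_E$, and define $\phi_F$ likewise.

Let $Z$ be a centered Gaussian variable of variance $\varsigma^2$, independent of $f$. Put $X=f|_K+Z$ and $Y=f|_{K'}-Z$. All covariances between a value of $X$ and a value of $Y$ are non-positive. We claim that
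\begin{equation}\label{neg}
\EE[\phi_E(X)\phi_F(Y)]\leq\EE[\phi_E(X)]\,\EE[\phi_F(Y)].
\end{equation}
Indeed, for jointly Gaussian centered vectors and smooth Lipschitz functions,
$$\Cov(\phi(X),\phi'(Y))=\int_0^1\sum_{i,j}\Cov(X_i,Y_j)\,\EE\big[\partial_i\phi(X)\,\partial_j\phi'(uY+\sqrt{1-u^2}\,Y')\big]\,du,$$
where $Y'$ is an independent copy of $Y$. This is non-positive when $\phi$ and $\phi'$ are non-increasing. To obtain~(\ref{neg}), approximate $X$ and $Y$ uniformly by interpolating finitely many of their values with partitions of unity, and mollify. Both operations preserve monotonicity.

Let $\xi=\PP[|Z|>\delta/3]\leq2e^{-\delta^2/(18\varsigma^2)}$, and suppose that $|Z|\leq\delta/3$. If $f+\delta\in E\cap F$, then $\phi_E(X)\phi_F(Y)=1$. If $\phi_E(X)>0$, then $\tau_E(f)>0$ and so $f\in E$; the same holds for $F$. Hence
\begin{gather*}
\PP[f+\delta\in E\cap F]\leq\EE[\phi_E(X)\phi_F(Y)]+\xi,\\
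\EE\,\phi_E(X)\leq\PP[f\in E]+\xi,\qquad\EE\,\phi_F(Y)\leq\PP[f\in F]+\xi.
\end{gather*}
Together with~(\ref{neg}), this gives the lemma with error $3\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gauss}]
Since $\kappa\to0$, the field is mixing. Since $\psi$ is bounded, $T_p$ is Lipschitz and satisfies condition~(\ref{erg}). A decreasing event for the length of $\psi(f+p)$ is decreasing in $f$. Lemma~\ref{decouple}, with $\varsigma^2=Ck^{-2-\eta}$, gives condition~(\ref{spr}) on $I=\RR$ with
$$\Lambda=1,\qquad\delta_k=k^{-1-\eta/4},\qquad\alpha_k=6\exp(-ck^{\eta/2}).$$
Next, for $p<p'$ and any shell $A$,
\begin{equation}\label{incl}
\{T_{p'}(A)=0\}\subset\Cross_p(A)\qquad\text{and}\qquad\Cross_{p'}(A)\subset\{T_p(A)=0\}.
\end{equation}
Indeed, if $\Cross_p(A)$ fails, every path crossing $A$ visits a point of $A$ where $f+p'>p'-p$. By uniform continuity, it travels a distance bounded from below in $\{f+p'>(p'-p)/2\}$, so $T_{p'}(A)>0$. For the second inclusion, a curve in $\{f+p'\leq0\}$ lies in the open set $\{f+p<0\}$, where it can be replaced by a polygonal path with the same endpoints.

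If $p>p_*$, then by~(\ref{incl}) condition~(\ref{rare}) holds at some level below $p$, and Theorem~\ref{sprinkle} shows that $\mu_p$ is a norm. If $\mu_p$ is a norm, Proposition~\ref{converse} and~(\ref{incl}) show that $p_*\leq p$. Finally, for $p'=p+1$ the radius $R_1$ of Theorem~\ref{sprinkle} does not depend on $p$, and
$$\PP[T_p(A_{R_1,2R_1})=0]\leq\PP\Big[\min_{\bar B(0,2R_1)}f\leq-p\Big]\xrightarrow[p\to\infty]{}0.$$
So $\mu_{p+1}$ is a norm for large $p$, and $p_*<\infty$. This proves the first assertion.

Now assume the hypotheses of the second one. A curve crossing $A_{3R_n,6R_n}$ crosses, in the short direction, one of the four $R_n\times8R_n$ rectangles covering $[-4R_n,4R_n]^2\setminus(-3R_n,3R_n)^2$. Theorem~\ref{MRVthm}, applied to $-f$, gives $p_*\leq0$. So $\mu_p$ is a norm for $p>0$.

By Bulinskaya's lemma, $\{f=0\}$ is almost surely a smooth curve, transverse to the sides of the square $[0,4R]^2$ and missing its corners. So either $\{f<0\}$ crosses the square horizontally or $\{f>0\}$ crosses it vertically, and by symmetry each has probability $1/2$. The left side is covered by two closed balls of radius $R$, whence $\PP[T_0(A_{R,2R})=0]\geq1/4$. By Proposition~\ref{converse}, the continuous semi-norm $\mu_0$ is not a norm. Its kernel is a non-zero subspace of $\RR^2$ invariant under the rotation by $\pi/2$, so $\mu_0=0$. By monotonicity, $\mu_p=0$ for all $p\leq0$.
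\end{proof}

\subsection{Boolean FPP}

\begin{proof}[Proof of Theorem~\ref{boole}]
Define $\beta_j$ as in \S\ref{vanish} for the measure $\lambda\nu$. We have $2^{jd}\lambda\nu([2^j,\infty))=\sum_{i\geq j}2^{(j-i)d}\beta_i$, and $u\mapsto u^{1/q}$ is subadditive. Hence $J(\nu)<\infty$ if and only if $\sum\beta_j^{1/q}<\infty$. If $J(\nu)=\infty$, Proposition~\ref{zero} with $\varphi(x,r)=\mathbf 1_{|x|>r}$ gives $\mu_\lambda=0$.

Assume that $J(\nu)<\infty$. Then $\int r^d\nu(dr)<\infty$, so the number of balls meeting a compact set has finite mean. Consequently, $T(A_{R,2R})=0$ exactly when the balls cross $A_{R,2R}$, and the probability $\theta_R(\lambda)$ of this event is continuous and non-decreasing in $\lambda$.

Very large balls can spoil condition~(\ref{dini}), so we replace the balls by their boundaries. Let $T'\geq T$ be the pseudometric given by~(\ref{bubble}) with $\varphi(x,r)=\mathbf 1_{|x|\neq r}$. By Lemma~\ref{cov}, for $k\geq3$ it satisfies
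$$\Ind^-(2^k,2^k)\leq C\sum_{j\geq k-2}2^{k-j}\beta_j.$$
The $1/q$-th power of the right-hand side is summable in $k$, so $T'$ satisfies condition~(\ref{dini}).

If no ball contains $x$ or $y$, then $T'(x,y)=T(x,y)$. Indeed, take a path from $x$ to $y$, and treat in turn the finitely many balls that it meets. For each one, replace the part of the current path between its first and last visits to the ball, if there are any, by an arc of the boundary sphere. The final path consists of arcs, which cost nothing, and of pieces of the original path which avoid the interiors of all balls. So its time for $T'$ is at most the time of the original path for $T$.

The probability that neither $0$ nor $x$ is covered is at least $\exp\big(-2\lambda\int|B(0,r)|\,\nu(dr)\big)>0$, uniformly in $x$. Since $\frac1nT(0,nv)\to\mu_\lambda(v)$ in probability, it follows that $\mu_\lambda$ is a norm whenever $T'$ grows linearly.

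If $\lambda<\hat\lambda_c$, then $\PP[T'(A_{R,2R})=0]\leq\theta_R(\lambda)\to0$. By Theorem~\ref{main}, $T'$ grows linearly, and $\mu_\lambda$ is a norm.

Conversely, let $\mu_\lambda$ be a norm. Then $\theta_R(\lambda)\to0$ by Proposition~\ref{converse}. The mixing bound above for the intensity $\lambda+1$ is valid for all smaller intensities; let $R_1$ be the corresponding radius in Theorem~\ref{sprinkle}. Choose $R\geq R_1$ with $\theta_R(\lambda)<\eps$, and then $\lambda'\in(\lambda,\lambda+1)$ with $\theta_R(\lambda')<\eps$. By Theorem~\ref{sprinkle}, applied to a constant family, $T'$ grows linearly at intensity $\lambda'$. So $\mu_{\lambda'}$ is a norm, and Proposition~\ref{converse} gives $\theta_R(\lambda')\to0$ as $R\to\infty$. Hence $\lambda<\lambda'\leq\hat\lambda_c$.
\end{proof}

\end{document}
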